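\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\oo}{\mathcal O}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[The sharp smoothness threshold for the local index formula]{The local index formula in semifinite von Neumann algebras: the sharp smoothness threshold}
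\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much smoothness the odd local index formula requires. Suppose that a semifinite spectral triple has spectral dimension $p$, and that the commutators $[\D,a]$ are H\"older of order $s\ge0$ along the flow generated by $(1+\D^2)^{1/2}$. If $p<2s+3$, then spectral flow is computed by a residue cocycle of Connes--Moscovici type. No analytic continuation of zeta functions is assumed, and for $p<3$ no smoothness is assumed either. The bound is optimal. For every $p\ge 2s+3$ we construct two unitaries with different spectral flow whose zeta functions agree up to entire functions.
\end{abstract}

\maketitle

\section{Introduction}

The odd local index formula of Connes and Moscovici \cite{CM} computes the index of an abstract Toeplitz operator from the singularities of finitely many zeta functions. Carey, Phillips, Rennie and Sukochev \cite[Theorem 4.2]{CPRS} extended it to semifinite von Neumann algebras, where the index is a real valued spectral flow. Their theorem has two hypotheses besides finite summability. The triple must be $QC^\infty$, meaning that all iterated commutators of $a$ and $[\D,a]$ with $|\D|$ are bounded. For the residue cocycle it must also have isolated spectral dimension, meaning that each zeta function continues to a punctured neighbourhood of the critical point.

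Later work identified the residue cocycle with the Chern character \cite{CPRS4} and extended the theorem to nonunital algebras \cite{CGRS}. Higson \cite{H} gave another proof of the type I formula, and \cite{HMN} recast the underlying expansions in terms of multiple operator integrals. These results assume infinite smoothness, and those that produce a residue cocycle assume analytic continuation. Less smoothness is known to suffice for the Hochschild class of the Chern character \cite{CPRS1} and for $(1,\infty)$-summable triples \cite{CPS}. We know of no earlier result on the smoothness needed for the full formula.

In this paper we remove the continuation hypothesis and find the exact threshold for smoothness. We measure smoothness by a real parameter $s\geq 0$. The value $s=0$ imposes no condition, and $QC^k$ implies $s=k$. The main points are as follows.

$\bullet$ If $p<2s+3$, spectral flow is the residue of the Connes--Moscovici sum of zeta functions, and the associated cocycle represents the Chern character. So $QC^k$ suffices when $p<2k+3$, and bounded commutators suffice when $p<3$.

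$\bullet$ In the range $2s+2\le p<2s+3$ the degree one component has to be antisymmetrised. This changes nothing when $p<2s+2$, and it cannot be omitted when $p=2s+2$.

$\bullet$ The individual zeta functions need not continue. All our identities hold modulo functions holomorphic at the critical point, so any linear extension of the residue yields an index cocycle.

$\bullet$ If $p\ge 2s+3$, no formula of this kind exists, whatever its coefficients. The singularities of the zeta functions no longer determine the spectral flow.

We start from the JLO cocycle \cite{JLO} and its pairing with unitaries \cite{G,CP}. Connes and Moscovici \cite{CM93} showed that its retraction to a periodic cocycle needs no smoothness, and Section 6 is essentially a Mellin transform of their argument. The new work lies in the passage to zeta functions and in the counterexamples. For the first we replace the pseudodifferential calculus by a Littlewood--Paley decomposition. We use the principle that high frequencies occur in pairs, which is familiar from the proof of the positive half of Onsager's conjecture \cite{CET}. The closest negative result we know is that of Goffeng, Mesland and Rennie \cite{GMR}, who showed that Moscovici's proposed formula for \emph{twisted} triples can fail. Our examples are untwisted and are built differently. As in \cite{CPRS}, we treat only odd triples over unital algebras.

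Sections 2 and 3 contain definitions and the results we quote. Section 4 states the theorems and outlines the proof. Section 5 proves the estimates, and Sections 6 and 7 treat the resolvent and residue cocycles. Section 8 constructs the counterexamples.

\section{Definitions and Background}

\subsection{Spectral Triples and Smoothness}

Let $\cn$ be a von Neumann algebra on a separable Hilbert space $\HH$, with a faithful normal semifinite trace $\tau$. A spectral triple $(\A,\HH,\D)$ consists of a unital $*$-subalgebra $\A\subset\cn$ and a self-adjoint operator $\D$ affiliated with $\cn$, such that each $a\in\A$ preserves $\dom\D$ and $da=[\D,a]$ is bounded. We put
\[ \Delta=1+\D^2,\qquad \Theta=\Delta^{1/2},\qquad \delta(T)=[\Theta,T],\qquad p=\inf\{q:\tau(\Theta^{-q})<\infty\}. \]
We always assume that the spectral dimension $p$ satisfies $1\le p<\infty$. The triple is $QC^k$ if $a,da\in\dom\delta^k$ for all $a\in\A$.

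For $g\in C_c^\infty(\R)$ write $g(\xi)=\int\hat g(t)e^{it\xi}dt$, and for $T\in\cn$ set
\[ g(\delta)T=\int\hat g(t)\,e^{it\Theta}Te^{-it\Theta}\,dt. \]
Then $\|g(\delta/R)T\|\le\|\hat g\|_1\|T\|$ for all $R>0$. Fix an even function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\chi_0=\chi$ and $\chi_l(\xi)=\chi(2^{-l}\xi)-\chi(2^{1-l}\xi)$ for $l\ge1$. We write $T_{[l]}=\chi_l(\delta)T$.

\begin{defn}
For $s\ge0$, let $C^s$ be the space of $T\in\cn$ for which
\[ |T|_s=\sup_l2^{ls}\|T_{[l]}\|<\infty. \]
A spectral triple is {\bf of class $C^s$} if $da\in C^s$ for all $a\in\A$.
\end{defn}

This is the usual H\"older--Zygmund scale for the flow. We have $C^0=\cn$, so every triple is of class $C^0$. For $l\ge1$ we can write $\chi_l(\xi)=2^{-lk}g(2^{-l}\xi)\xi^k$ with a fixed $g\in C_c^\infty$. Hence $\dom\delta^k\subset C^k$, and $QC^k$ triples are of class $C^k$. In the same way we get Bernstein's inequality
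\begin{equation}\label{bern} \|\delta^k(T_{[l]})\|\le C_k2^{lk}\|T_{[l]}\|. \end{equation}

The index formula involves the $k$-fold commutators $T^{(k)}$ with $\D^2$, so we must make sense of these for rough $T$. Call $T\in\cn$ {\bf tame} if $\Theta^NT\Theta^{-N}$ is bounded for every $N\in\Z$. Call a triple tame if every $da$ is tame. Every $a\in\A$ is then tame as well, by induction from $\D a=a\D+da$ and by taking adjoints. All $QC^\infty$ triples are tame \cite[Section 6.1]{CPRS}. For general $T\in\cn$ put
\[ T^\sharp=\int\hat\chi(t)\,\Theta^{it/3}T\Theta^{-it/3}\,dt. \]
This is the part of $T$ that changes the size of $\Theta$ by a bounded factor. It is always tame, because conjugating it by $\Theta^N$ replaces $\chi(\xi)$ by $e^{3N\xi}\chi(\xi)$. If $T_1,\dots,T_m$ are tame, then $T_1^{(k_1)}\cdots T_m^{(k_m)}\Delta^{-|k|}$ is bounded, where $|k|=k_1+\dots+k_m$.

\subsection{Generalised Residues}

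We place the critical point at $z=0$. In the notation of \cite{CPRS}, $z=r-(1-p)/2$. Let $\oo_\infty$ be the space of functions holomorphic in some right half-plane, two functions being identified if they agree in a smaller one. Let $\oo_0$ be the subspace of those that extend holomorphically to $\re z>-\eta$ for some $\eta>0$. We write $f\equiv g$ if $f-g\in\oo_0$.

\begin{defn}
A {\bf generalised residue} is a linear functional $\Res$ on $\oo_\infty$ that vanishes on $\oo_0$ and has $\Res(1/z)=1$.
\end{defn}

Such functionals exist by linear algebra. They can also be chosen to extend the ordinary residue, in the following sense. Let $U$ be a domain containing a right half-plane and a punctured disc about $0$, with $U\cap\{\re z>0\}$ connected. On functions holomorphic in $U$, the functional $\res_{z=0}$ kills those that lie in $\oo_0$. It therefore extends to a generalised residue. In general $\Res$ is not canonical and we claim no continuity for it, so cochains on $\A$ are taken in the algebraic sense.

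\section{Spectral Flow}

We write $sf(u)=sf(\D,u^*\D u)$ for a unitary $u\in\A$. This equals $-\operatorname{Index}(PuP)$, where $P$ is the spectral projection of $\D$ for $[0,\infty)$.

We use the normalised $(b,B)$ complex, with the conventions of \cite[Section 3.2]{CPRS}. For a cochain $\phi$ of degree $m$,
\begin{align*}
b\phi(a_0,\dots,a_{m+1})&=\sum_{j=0}^m(-1)^j\phi(a_0,\dots,a_ja_{j+1},\dots,a_{m+1})\\
&\qquad+(-1)^{m+1}\phi(a_{m+1}a_0,a_1,\dots,a_m),\\
B\phi(a_0,\dots,a_{m-1})&=\sum_{j=0}^{m-1}(-1)^{(m-1)j}\phi(1,a_j,\dots,a_{m-1},a_0,\dots,a_{j-1}).
\end{align*}
The chains $Ch_{2j+1}(u)=(-1)^jj!\,(u^*\otimes u)^{\otimes(j+1)}$ form a cycle $Ch(u)$. So $Ch(u)$ pairs to zero with the coboundary of any cochain that has finitely many components.

Let $\Sigma_m=\{v\in[0,1]^{m+1}:\sum v_j=1\}$, with volume $1/m!$. For $t>0$ and $m$ odd, the JLO cocycle of $\sqrt t\,\D$ has components
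\[ J^t_m(a_0,\dots,a_m)=t^{m/2}\int_{\Sigma_m}\tau\big(a_0e^{-v_0t\D^2}da_1\,e^{-v_1t\D^2}\cdots da_m\,e^{-v_mt\D^2}\big)dv. \]
H\"older's inequality gives, for every $\epsilon>0$,
\begin{equation}\label{J1}
|J^t_m(a_0,\dots,a_m)|\le C_\epsilon\big(1+t^{-p/2-\epsilon}\big)\frac{t^{m/2}}{m!}\|a_0\|\prod_{j=1}^m\|da_j\|.
\end{equation}

We quote two results, neither of which assumes smoothness. The first is the index formula of Getzler \cite{G}, in the semifinite form \cite[Theorem 10.8]{CP}. For every $t>0$,
\begin{equation}\label{J2} \sum_{m\ \rm odd}J^t_m(Ch_m(u))=\sqrt\pi\,sf(u). \end{equation}
The second consists of the cocycle and transgression identities \cite{JLO,GS,CM93}, whose semifinite versions are in \cite{CP,L}:
\begin{equation}\label{J3} (b+B)J^t=0,\qquad \partial_tJ^t=(b+B)\check J^t. \end{equation}
Here $\check J^t$ is an even cochain. Up to sign, $\check J^t_m$ is $\frac12t^{(m-1)/2}$ times an alternating sum of simplex integrals as above, each with one extra entry $\D$. It satisfies $\check J^t_m=O(t^{(m-p)/2-1-\epsilon})$ as $t\to0$.

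Fix an odd integer $M>p$. Following \cite{CM93}, put
\[ \ch^t=(J^t_m)_{m\le M}-B\int_0^t\check J^{t'}_{M+1}\,dt'. \]
By (\ref{J3}) this is a cocycle, and $\partial_t\ch^t=(b+B)(\check J^t_m)_{m<M}$. By the {\bf Chern character} of the triple we mean the periodic cyclic class of $\pi^{-1/2}\ch^1$. See \cite{CM93,L} for its relation to the character of the associated Fredholm module.

\section{The Main Results and Outline of the Proof}

\subsection{Statement of the Main Results}

For odd $m$ define
\[ \Psi^z_m=\frac1{\Gamma(z+1/2)}\int_0^\infty t^{z-1}e^{-t}J^t_m\,dt, \]
and put $\Psi^z=(\Psi_m^z)_{m\le p}$. For a $QC^\infty$ triple, $\sqrt{2\pi i}\,\Psi_m^z$ is the resolvent cochain $\phi^r_m$ of \cite{CPRS}, written with heat operators. We omit the factor $\sqrt{2\pi i}$ throughout.

For a multi-index $k=(k_1,\dots,k_m)$ and an integer $h\ge0$, let
\[ \alpha(k)^{-1}=k_1!\cdots k_m!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m),\qquad q_h(z)=\prod_{j=0}^{h-1}(z+j+\tfrac12). \]
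Write $da^\sharp=(da)^\sharp$. For odd $m\le p$ define
\begin{multline}\label{Phi}
\Phi^z_m(a_0,\dots,a_m)=\sum_{|k|\le p-m}(-1)^{|k|}\alpha(k)\,q_{|k|+(m-1)/2}(z)\\
\times\tau\big(a_0(da_1^\sharp)^{(k_1)}\cdots(da_m^\sharp)^{(k_m)}\Delta^{-m/2-|k|-z}\big).
\end{multline}
Each trace here is holomorphic for $\re z>(p-m)/2$. Let $\widehat\Phi^z$ be obtained from $\Phi^z$ by replacing the first component with
\[ \widehat\Phi_1^z(a_0,a_1)=\tfrac12\big(\Phi^z_1(a_0,a_1)-\Phi^z_1(a_1,a_0)\big). \]

\begin{thm}[Odd Local Index Theorem with Sharp Smoothness]\label{main}
Let $(\A,\HH,\D)$ be an odd semifinite spectral triple with spectral dimension $p$, and let $u\in\A$ be unitary.

1) With no further hypothesis, $(b+B)\Psi^z\equiv0$ and $\Psi^z(Ch(u))\equiv sf(u)/z$.

2) If the triple is of class $C^s$ and $p<2s+3$, then $\widehat\Phi^z(Ch(u))\equiv sf(u)/z$. So this finite sum of zeta functions continues to a half-plane $\re z>-\eta$ with at most a simple pole at $0$, and
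\[ sf(\D,u^*\D u)=\res_{z=0}\sum_{m\le p,\ m\ \rm odd}\widehat\Phi^z_m(Ch_m(u)). \]

3) Under the hypothesis of 2), for every generalised residue the cochain $\phi=\Res\widehat\Phi^z$ is a $(b,B)$-cocycle. It represents the Chern character, and
\[ sf(\D,u^*\D u)=\phi(Ch(u)). \]

If moreover $p<2s+2$, then $\Phi^z\equiv\widehat\Phi^z\equiv\Psi^z$, so the antisymmetrisation may be omitted. If the triple is tame, all these statements also hold with $\sharp$ omitted from (\ref{Phi}).
\end{thm}

For a $QC^\infty$ triple with isolated spectral dimension, take $\Res$ to extend the ordinary residue. Then $\sqrt{2\pi i}\,\phi$ is the residue cocycle of \cite[Theorem 4.2]{CPRS}. The additional terms listed there have $m+|k|>p$ and lie in $\oo_0$.

In low dimensions no truncation is needed. The next statement should be compared with \cite[Corollary 4.3]{CPRS}, which treats $QC^\infty$ triples with $p<2$.

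\begin{cor}\label{low}
For every odd semifinite spectral triple with $p<3$,
\[ sf(\D,u^*\D u)=\tfrac12\res_{z=0}\tau\big((u^*[\D,u]-u[\D,u^*])(1+\D^2)^{-1/2-z}\big). \]
\end{cor}

To state the converse, let $V$ be the linear span of the functions $x^j\log^kx$ on $(0,\infty)$, with $j,k\in\Z$ and $k\ge0$. Call a locally bounded function $h:\R\to\C$ {\bf admissible} if, for each $N$ and each sign, $h(\pm x)$ differs from some element of $V$ by $O(x^{-N})$ as $x\to+\infty$. Examples are $x$, $|x|$, $\operatorname{sign}x$, $(1+x^2)^{\pm1/2}$ and $\log(1+x^2)$. Products and translates of admissible functions are admissible. A {\bf word} is an expression
\[ w(u)=u^{j_1}h_1(\D)\cdots u^{j_r}h_r(\D) \]
with $j_i\in\Z$ and $h_i$ admissible.

\begin{thm}\label{nogo}
Let $s\ge0$ and $p\ge2s+3$. There is a tame spectral triple of class $C^s$ and spectral dimension $p$, with $\cn=\mathcal B(\HH)$, and there are unitaries $u_0,u_1\in\A$, such that $sf(u_0)=0$ and $sf(u_1)=1$, while
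\[ \Tr\big(w(u_1)\Delta^{-z}\big)-\Tr\big(w(u_0)\Delta^{-z}\big) \]
extends to an entire function for every word $w$. If $s$ is a positive integer, the triple is $QC^s$.
\end{thm}

In this example $du_j^\sharp=du_j$, so the traces in $\widehat\Phi^z(Ch(u_j))$ are linear combinations of zeta functions of words. Thus parts 2) and 3) of Theorem \ref{main} fail, and so does every other formula that uses only the singularities of such zeta functions. Assuming analytic continuation does not move either threshold.

\begin{prop}\label{mero}
Let $s\ge0$, and let $p=2s+3$ (respectively $p=2s+2$). There is a tame spectral triple of class $C^s$ and spectral dimension $p$, with $\cn=\mathcal B(\HH)$, in which every trace in (\ref{Phi}) is meromorphic on $\C$ with simple poles, and a unitary $u\in\A$ with $sf(u)=0$, such that $\widehat\Phi^z(Ch(u))$ (respectively $\Phi^z(Ch(u))$) has nonzero residue at $0$.
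\end{prop}

\subsection{Outline of the Proof}

Both $\Psi^z_m$ and $\Phi^z_m$ are obtained by integrating a symbol against the joint spectral distribution of $a_0,da_1,\dots,da_m$. The second symbol is a Taylor polynomial of the first about the diagonal. The error therefore comes mainly from matrix elements that join spectral values of $\Theta$ of size $\Lambda$ at distance comparable to $\Lambda$. Under a trace such a jump must be followed by a jump back, so the smoothness $s$ is gained twice. This gives an error of size $\Lambda^{p-m-2s}$ for $m\ge3$, and $\Lambda^{p-2-2s}$ for $m=1$.

After antisymmetrisation, the error in degree one is $B\psi$ for an explicit cochain $\psi$ of degree two. We show that $b\psi$ has size $\Lambda^{p-3-2s}$. Hence the error is a coboundary modulo $\oo_0$ when $p<2s+3$.

For Theorem \ref{nogo} we start with the circle and add many finite dimensional blocks containing weak long jumps. These blocks carry no spectral flow. We choose their multiplicities so that they cancel the singularities that detect the winding number.

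\section{Norm and Trace Estimates}

\subsection{Joint Spectral Distributions}

Let $T_0,\dots,T_m\in\cn$ with $m\ge1$. Spectral projections of $\D$ for bounded sets have finite trace. By the kernel theorem there is therefore a unique distribution $\mu=\mu_{T_0,\dots,T_m}$ on $\R^{m+1}$ with
\[ \mu(f_0\otimes\dots\otimes f_m)=\tau\big(T_0f_0(\D)T_1f_1(\D)\cdots T_mf_m(\D)\big),\qquad f_j\in C_c^\infty(\R). \]
It is equivariant under cyclic permutations. Let $x_j$ be the coordinates and put
\[ \lambda_j=(1+x_j^2)^{1/2},\qquad \xi_j=\lambda_{j-1}-\lambda_j, \]
with indices modulo $m+1$. Note that $\sum_j\xi_j=0$. Testing on product functions shows that replacing $T_j$ by
\[ [\D,T_j],\qquad \delta(T_j),\qquad g(\delta)T_j,\qquad T_j^\sharp \]
multiplies $\mu$ respectively by
\[ x_{j-1}-x_j,\qquad \xi_j,\qquad g(\xi_j),\qquad \chi\big(\tfrac13\log(\lambda_{j-1}/\lambda_j)\big). \]

\begin{lemma}\label{gain}
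If $a\in\A$ and $da\in C^s$, then $a\in C^{s+1}$.
\end{lemma}

\begin{proof}
Let $l\ge1$, $R=2^{l-3}$ and $X=a_{[l]}$. Put $X'=\int\hat\chi(t)e^{it\D/R}Xe^{-it\D/R}dt$. For every $Y\in\cn$,
\[ \mu_{Y,X'}=\chi\big((x_0-x_1)/R\big)\chi_l(\xi_1)\,\mu_{Y,a}. \]
The first factor vanishes unless $|x_0-x_1|<2^{l-2}$, and the second vanishes unless $|\xi_1|\ge2^{l-1}$. Since $|\xi_1|\le|x_0-x_1|$, their product is zero. Hence $X'=0$. As $\int\hat\chi=1$, we get
\[ \|X\|=\|X-X'\|\le CR^{-1}\|[\D,X]\|=CR^{-1}\|(da)_{[l]}\|. \qedhere \]
\end{proof}

\subsection{Trace Estimates}

Let $\lambda_+$ and $\lambda_-$ be the largest and smallest of the $\lambda_j$. For $\nu,N\ge0$, let $S^{\nu,N}$ be the space of smooth functions on $(0,\infty)^{m+1}$ with
\[ |\lambda^\beta\partial^\beta\sigma(\lambda)|\le C_\beta\,\lambda_-^{-\nu}(\lambda_+/\lambda_-)^N\qquad\text{for all }\beta. \]
A symbol in fewer variables stays in this class when further variables are added. We say that $\sigma$ {\bf vanishes to order $K$} if its derivatives of order less than $K$ vanish on the diagonal $\lambda_0=\dots=\lambda_m$.

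For $n\ge0$ let $\varphi_n(\lambda)=\chi(2^{-n}\lambda)-\chi(2^{1-n}\lambda)$. On $[1,\infty)$ we have $\sum_{n\le L}\varphi_n(\lambda)=\chi(2^{-L}\lambda)$. For a multi-index $n=(n_0,\dots,n_m)$, with largest and smallest entries $n_+$ and $n_-$, define
\[ I_n=\mu_{T_0,\dots,T_m}\Big(\sigma(\lambda)\prod_j\varphi_{n_j}(\lambda_j)\Big),\qquad \la\sigma;T_0,\dots,T_m\ra=\sum_nI_n. \]
We use the second notation only when the series converges absolutely. If $\sigma$ does not depend on $\lambda_j$, we may sum over $n_j$ first. This replaces the neighbouring entries $T_j,T_{j+1}$ by their product, and we call it the {\bf contraction rule}.

\begin{lemma}\label{key}
Let $T_j\in C^{s_j}$ and put $\gamma=\min_{i\ne j}(s_i+s_j)$. Let $\sigma\in S^{\nu,N}$ vanish to order $K\ge0$. Suppose that $N=0$ or that $T_1,\dots,T_m$ are tame. Then for every $\epsilon>0$,
\begin{align}
|I_n|&\le C\,2^{n_+(p-\nu-\min(K,\gamma)+\epsilon)}&&\text{if }n_+-n_-\le2,\label{near}\\
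|I_n|&\le C\,2^{n_-(p-\nu)+n_+(\epsilon-\gamma)}&&\text{if }n_+-n_-\ge3.\label{far}
\end{align}
If $m\ge2$, $T_1\in C^{s_1+1}$ and $T_2\in C^{s_2+1}$, the same bounds hold for the terms $I_n$ formed with the symbol $\xi_1\xi_2\sigma$. The constants are uniform when $\nu$ and the seminorms of $\sigma$ stay bounded.
\end{lemma}

\begin{proof}
Let $E_i$ be the spectral projection of $\Theta$ for $[2^{i-2},2^{i+2}]$. Then $\tau(E_i)\le C2^{i(p+\epsilon)}$. Suppose that $f(\lambda)$ is supported in $\prod_j[2^{n_j-1},2^{n_j+1}]$ and that $|\lambda^\beta\partial^\beta f|\le A$ for $|\beta|\le m+2$. Rescaling each variable shows that $\|\hat f\|_1\le CA$. Fourier inversion, after multiplying by a product of slightly wider cutoffs, then gives
\begin{equation}\label{basic}
|\mu_{X_0,\dots,X_m}(f)|\le CA\,2^{n_-(p+\epsilon)}\|X_0\|\prod_{j=1}^m\|E_{n_{j-1}}X_jE_{n_j}\|
\end{equation}
for all $X_j\in\cn$.

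Insert $1=\sum_l\chi_l(\xi_j)$ into $I_n$ for each $j=0,\dots,m$. This writes $I_n$ as a sum of terms in which $T_j$ is replaced by $(T_j)_{[l_j]}$. Only $l_j\le n_++2$ occur, so there are at most $(n_++3)^{m+1}$ terms. Let $l=\max l_j$. Because $\sum\xi_j=0$, a term vanishes unless the second largest $l_j$ is at least $l-C_m$. So every nonzero term has
\begin{equation}\label{pair} \prod_j\|(T_j)_{[l_j]}\|\le C2^{-\gamma l}. \end{equation}

Suppose that $n_+-n_-\le2$. Taylor's formula about $(\lambda_m,\dots,\lambda_m)$ gives
\[ \sigma=\sum_{|\beta|=K}\xi_1^{\beta_1}\cdots\xi_m^{\beta_m}\sigma_\beta. \]
On the relevant box, $\sigma_\beta$ and its scaled derivatives are $O(2^{-n_+(\nu+K)})$. Absorb $\xi_j^{\beta_j}$ into the $j$-th entry as $\delta^{\beta_j}$. By (\ref{bern}), (\ref{basic}) and (\ref{pair}), each term is at most $C2^{n_+(p+\epsilon-\nu-K)}2^{(K-\gamma)l}$. Since $0\le l\le n_++2$, this proves (\ref{near}).

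Suppose that $n_+-n_-\ge3$. On the support we have $\lambda_+-\lambda_-\ge2^{n_+-2}$, so some $|\xi_j|\ge2^{n_+-2}/m$. Hence $l\ge n_+-C_m$ in every nonzero term. Now (\ref{basic}) and (\ref{pair}) give (\ref{far}) with an extra factor $2^{N(n_+-n_-)}$. This finishes the case $N=0$.

If $T_1,\dots,T_m$ are tame, then $\|E_iT_jE_{i'}\|\le C_L2^{-L|i-i'|}$ for every $L$. Applying (\ref{basic}) directly gives
\begin{equation}\label{tame} |I_n|\le C_L2^{C_0n_+-L(n_+-n_-)}, \end{equation}
with $C_0$ independent of $L$. Take the geometric mean of the previous bound and (\ref{tame}), with a small weight $\theta$ on (\ref{tame}) and with $L=N/\theta$. This removes the extra factor, at the cost of an arbitrarily small increase in $\epsilon$.

For the symbol $\xi_1\xi_2\sigma$, replace $T_j$ by $\delta\big(\chi(2^{-n_+-2}\delta)T_j\big)$ for $j=1,2$ and use the symbol $\sigma$. This does not change $I_n$. By (\ref{bern}), the new entries have $|\cdot|_{s_j}$ bounded by $C|T_j|_{s_j+1}$, uniformly in $n$. The bound (\ref{tame}) still holds with a larger $C_0$. So the same proof applies.
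\end{proof}

By a {\bf family of order $\nu_0\ge1$} we mean symbols $\sigma_z\in S^{\nu_0+2\re z,N}$ that depend holomorphically on $z$ for $\re z>-1/2$ and have locally bounded seminorms.

\begin{cor}\label{sum}
In the setting of Lemma \ref{key}, suppose that $\gamma>0$. Let $\sigma_z$ be a family of order $\nu_0$ vanishing to order $K$. Then $\la\sigma_z;T_0,\dots,T_m\ra$ converges absolutely and is holomorphic where $\re z>-1/2$ and $\nu_0+2\re z+\min(K,\gamma)>p$. In particular it lies in $\oo_0$ if $\nu_0+\min(K,\gamma)>p$.
\end{cor}

\begin{proof}
For small $\epsilon$, both (\ref{near}) and (\ref{far}) decay geometrically in $n_+$, locally uniformly in $z$. The number of multi-indices with a given $n_+$ grows polynomially.
\end{proof}

\section{The Resolvent Cocycle}

The next proposition contains part 1) of Theorem \ref{main}.

\begin{prop}\label{resolvent}
For every spectral triple, $(b+B)\Psi^z\equiv0$ and $\Psi^z(Ch(u))\equiv sf(u)/z$. Moreover
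\[ \Psi^z\equiv z^{-1}\pi^{-1/2}\ch^1+(b+B)\beta^z \]
for an $\oo_\infty$-valued even cochain $\beta^z$ with finitely many components.
\end{prop}

\begin{proof}
By (\ref{J1}), $\Psi^z_m$ is holomorphic for $\re z>(p-m)/2$. So it takes values in $\oo_0$ when $m>p$. The first claim now follows from $(b+B)J^t=0$.

Since $j!/(2j+1)!\le1/j!$, the bound (\ref{J1}) also shows that the terms of (\ref{J2}) with $m>p$ sum to $O(t^\eta)$ as $t\to0$, for some $\eta>0$. The finite sum over $m\le p$ grows at most polynomially as $t\to\infty$. Therefore
\[ \Psi^z(Ch(u))\equiv\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(z+1/2)}\,sf(u)\equiv\frac{sf(u)}z. \]

Finally, $\ch^t-(J^t_m)_{m\le p}=O(t^\eta)$ as $t\to0$. Hence
\[ \Gamma(z+1/2)\Psi^z\equiv\int_0^1t^{z-1}e^{-t}\ch^t\,dt. \]
Substitute $\ch^t=\ch^1-(b+B)\int_t^1(\check J^{t'}_m)_{m<M}\,dt'$. The last integral grows at most like a power of $1/t$, so its Mellin transform lies in $\oo_\infty$. This gives the last claim.
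\end{proof}

\section{The Residue Cocycle}

In this section the triple is of class $C^s$ and $p<2s+3$. By Lemma \ref{gain}, $\A\subset C^{s+1}$. We treat both versions of (\ref{Phi}) together. With $\sharp$, all our symbols have $N=0$. Without it, we assume that the triple is tame. In either case Lemma \ref{key} applies.

\subsection{Expansion of the Resolvent Cocycle}

Let $m\le p$ be odd and put $Y_j=\lambda_{j-1}^2-\lambda_j^2$. Define
\begin{align*}
\rho_z&=q_{(m-1)/2}(z)\int_{\Sigma_m}\Big(\sum_jv_j\lambda_j^2\Big)^{-m/2-z}dv,\\
\ell_z&=\sum_{|k|\le p-m}(-1)^{|k|}\alpha(k)\,q_{|k|+(m-1)/2}(z)\,\lambda_m^{-m-2|k|-2z}\prod_{j=1}^mY_j^{k_j}\,\chi\big(\tfrac13\log(\lambda_{j-1}/\lambda_j)\big).
\end{align*}
The factors $\chi$ are omitted when $\sharp$ is omitted.

\begin{lemma}\label{symbols}
The difference $\rho_z-\ell_z$ is a family of order $m$ that vanishes to order $K=[p]-m+1$. For large $\re z$,
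\[ \Psi^z_m(a_0,\dots,a_m)=\la\rho_z;a_0,da_1,\dots,da_m\ra, \]
and the same formula holds with $\Phi^z_m$ and $\ell_z$ in place of $\Psi^z_m$ and $\rho_z$.
\end{lemma}

\begin{proof}
Applying $\lambda_j\partial_j$ to the integrand of $\rho_z$ only produces factors $v_j\lambda_j^2/\sum_i v_i\lambda_i^2$, which lie in $[0,1]$. So $\rho_z\in S^{m+2\re z,0}$. The symbol $\ell_z$ lies in the same class when the cutoffs are present, since all the $\lambda_j$ are comparable on its support. Without them it lies in $S^{m+2\re z,2p}$.

Put $w_j=v_0+\dots+v_{j-1}$. Then $\sum_j v_j\lambda_j^2=\lambda_m^2+\sum_{j\ge1}w_jY_j$, and
\[ \int_{0\le w_1\le\dots\le w_m\le1}\prod_j\frac{w_j^{k_j}}{k_j!}\,dw=\alpha(k). \]
The binomial series now shows that, near the diagonal, $\ell_z$ is the Taylor polynomial of $\rho_z$ of degree $[p]-m$ in the variables $Y_j$. This gives the order of vanishing.

For the entries $a_0,da_1,\dots,da_m$ we have
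\begin{equation}\label{gam} \gamma=2s+1\quad(m=1),\qquad\qquad\gamma=2s\quad(m\ge3). \end{equation}
In the second case $s>0$, because $3\le m\le p<2s+3$. So both series converge absolutely for large $\re z$, by Corollary \ref{sum}.

Their partial sums over $n_+\le L$ are the expressions defining $\Psi^z_m$ and $\Phi^z_m$, with $\chi(2^{-L}\Theta)$ inserted after each entry. For $\Psi_m^z$ this uses
\[ \int_0^\infty t^{z+m/2-1}e^{-tX}dt=\Gamma(z+m/2)X^{-z-m/2}. \]
Let $L\to\infty$. For $\Psi^z_m$, use H\"older's inequality and dominated convergence. For $\Phi^z_m$, each trace pairs a bounded, strongly convergent sequence with the trace class operator $\Delta^{-m/2-z}$.
\end{proof}

\begin{prop}\label{compare}
We have $\Phi^z_m\equiv\Psi^z_m$ for $3\le m\le p$. If $p<2s+2$, this also holds for $m=1$.
\end{prop}

\begin{proof}
We have $m+K>p$. By (\ref{gam}) we also have $m+\gamma>p$ in the stated cases. Apply Corollary \ref{sum} to $\rho_z-\ell_z$.
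\end{proof}

\subsection{The Term of Degree One}

For a symbol $\sigma$ in two variables write $\sigma^{op}(\lambda_0,\lambda_1)=\sigma(\lambda_1,\lambda_0)$. Cyclicity and the identity $\mu_{da_0,a_1}=-\mu_{a_0,da_1}$ give
\begin{equation}\label{flip} \la\sigma;a_1,da_0\ra=\la\sigma^{op};da_0,a_1\ra=-\la\sigma^{op};a_0,da_1\ra. \end{equation}
Since $\rho_z$ is symmetric, $\Psi_1^z$ is antisymmetric. Moreover
\begin{equation}\label{err}
(\Psi^z_1-\widehat\Phi^z_1)(a_0,a_1)=\la\omega_z;a_0,da_1\ra,\qquad\omega_z=\rho_z-\tfrac12(\ell_z+\ell_z^{op}).
\end{equation}
The following lemma supplies the last unit of dimension.

\begin{lemma}\label{one}
Let $\omega_z$ be a symmetric family of order $1$ in two variables, with $N=0$ unless the triple is tame. Suppose that it vanishes to order $K\ge1$, where $3+\max(K-2,0)>p$. Put
\[ \mathcal E^z(a_0,a_1)=\la\omega_z;a_0,da_1\ra,\qquad\psi^z(a_0,a_1,a_2)=\la\omega_z;(da_2)a_0,a_1\ra. \]
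Then $\psi^z$ is a normalised $\oo_\infty$-valued cochain, $B\psi^z=2\mathcal E^z$, and $b\psi^z\equiv0$.
\end{lemma}

\begin{proof}
Every series below has $\gamma\ge1$, and so converges absolutely for large $\re z$. The cochain $\psi^z$ vanishes if $a_2=1$. It also vanishes if $a_1=1$, because $\omega_z$ is divisible by $\xi_1$ and $\delta(1)=0$.

By symmetry of $\omega_z$, we have $\psi^z(1,a_0,a_1)=\mathcal E^z(a_0,a_1)$. This is antisymmetric by (\ref{flip}), so $B\psi^z=2\mathcal E^z$.

Put $c=(da_3)a_0$. The Leibniz rule, followed by the contraction rule, gives
\begin{align*}
b\psi^z(a_0,a_1,a_2,a_3)&=\la\omega_z;ca_1,a_2\ra-\la\omega_z;c,a_1a_2\ra+\la\omega_z;a_2c,a_1\ra\\
&=\la\Omega_z;a_0,a_1,a_2,da_3\ra,
\end{align*}
where $\Omega_z=\omega_z(\lambda_1,\lambda_2)-\omega_z(\lambda_0,\lambda_2)+\omega_z(\lambda_0,\lambda_1)$. Since $\omega_z(\lambda_1,\lambda_1)=0$, this factors as
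\[ \Omega_z=\xi_1\xi_2\,\sigma_z,\qquad\sigma_z=\int_0^1\!\!\int_0^1\omega''_z\big(v\lambda_0+(1-v)\lambda_1,\ v'\lambda_1+(1-v')\lambda_2\big)\,dv\,dv'. \]
Here $\omega_z''$ is the mixed second derivative. Both of its arguments lie in $[\lambda_-,\lambda_+]$, and each is at least as large as either of its two summands. Differentiating under the integral therefore shows that $\sigma_z$ is a family of order $3$, with the same $N$. It vanishes to order $K'=\max(K-2,0)$.

Write $x=\re z$. Apply the last part of Lemma \ref{key} with all $s_j=s$. For $n_+-n_-\le2$ it gives
\[ |I_n|\le C2^{n_+(p-3-2x-\min(K',2s)+\epsilon)}. \]
These terms are summable for $x>-\eta$ with some $\eta>0$, because $p<3+\min(K',2s)$.

For $n_+-n_-\ge3$ we have two bounds:
\[ |I_n|\le C2^{n_-(p-3-2x)+n_+(\epsilon-2s)},\qquad |I_n|\le C2^{n_-(p-1-2x)+n_+(\epsilon-2s-1)}. \]
The first uses the factorisation. The second applies (\ref{far}) directly to $\Omega_z$, with $\gamma=2s+1$. Their geometric mean, with weight $\theta$ on the second, is
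\[ C2^{n_-(p-3+2\theta-2x)+n_+(\epsilon-2s-\theta)}. \]
This is summable if $0<\epsilon<\theta$ and $2x>p-3-2s+\theta+\epsilon$. For small $\theta$ that range includes a half-plane $x>-\eta$. Hence $b\psi^z\equiv0$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{main}]
The family in (\ref{err}) vanishes to order $K=[p]$, and $3+\max(K-2,0)\ge[p]+1>p$. Lemma \ref{one} and Proposition \ref{compare} therefore give
\begin{equation}\label{final} \widehat\Phi^z\equiv\Psi^z-\tfrac12(b+B)\psi^z. \end{equation}
Pair this with the cycle $Ch(u)$ and use Proposition \ref{resolvent}. This proves part 2).

By the same proposition,
\[ \widehat\Phi^z\equiv z^{-1}\pi^{-1/2}\ch^1+(b+B)\big(\beta^z-\tfrac12\psi^z\big). \]
The operators $b$ and $B$ involve only finite sums, so they commute with $\Res$. Hence
\[ \phi=\pi^{-1/2}\ch^1+(b+B)\Res\big(\beta^z-\tfrac12\psi^z\big). \]
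So $\phi$ is a cocycle in the class of the Chern character, and $\phi(Ch(u))=sf(u)$ by part 2). This proves part 3).

If $p<2s+2$, then $\Phi^z\equiv\Psi^z$ by Proposition \ref{compare}. Since $\Psi_1^z$ is antisymmetric, $\widehat\Phi^z\equiv\Psi^z$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{low}]
Take $s=0$. Only $m=1$ occurs in $\Psi^z$. The symmetric family
\[ \omega_z=\rho_z-\tfrac12\big(\lambda_0^{-1-2z}+\lambda_1^{-1-2z}\big) \]
has $N=0$ and vanishes on the diagonal. So Lemma \ref{one} applies with $K=1$, and gives $\mathcal E^z\equiv\frac12(b+B)\psi^z$. Therefore $\mathcal E^z(u^*,u)\equiv0$. By (\ref{flip}),
\[ \mathcal E^z(u^*,u)=\Psi^z(Ch(u))-\tfrac12\tau\big((u^*du-u\,du^*)\Delta^{-1/2-z}\big). \]
Now use Proposition \ref{resolvent}.
\end{proof}

\section{Sharpness of the Threshold}

\subsection{A Measure with Prescribed Moments}

The multiplicities of our blocks will be read off from the following measure.

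\begin{lemma}\label{kernel}
There are real, finitely supported measures $\kappa_n$ on $[2^n,2^{n+1}]\times[2^n,2^{n+2}]$, for $n\ge2$, with the following properties. The total variation of $\kappa_n$ and its number of atoms are at most $2^{n+o(n)}$. For each $h\in V$, the sum $\kappa=\sum\kappa_n$ satisfies
\begin{align}
\sum_y\kappa(x,y)h(y)&=\mathbf 1_{\Z}(x)\,h(x)&&\text{for all sufficiently large }x,\label{K1}\\
\sum_x\kappa(x,y)h(x)&=0&&\text{for all sufficiently large }y.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
Let $V_L$ be the span of the $x^j\log^kx$ with $|j|\le L$ and $k\le L$. This space is invariant under dilations. Its basis functions are linearly independent on $(1,2)$, so we can fix $\dim V_L$ nodes in $(1,2)$ at which interpolation in $V_L$ is uniquely solvable. Given a nondecreasing sequence $L_n\to\infty$, let $\Pi_ng\in V_{L_n}$ interpolate $g$ at $2^n$ times the nodes for $V_{L_n}$.

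Define a linear functional $S_n$ on $V$ by setting, for $g=x^j\log^kx$,
\[ S_n(g)=\sum_{1\le x<2^n}g(x)\quad(j\ge-1),\qquad S_n(g)=-\sum_{x\ge2^n}g(x)\quad(j\le-2). \]
The sums run over integers. Then $(S_{n+1}-S_n)(g)=\sum_{2^n\le x<2^{n+1}}g(x)$ for all $g\in V$, and
\[ |S_n(x^j\log^kx)|\le C_{j,k}2^{n(j+1)}n^{k+1}. \]
Define $\kappa_n$ by
\[ \kappa_n(f\otimes g)=\sum_{2^n\le x<2^{n+1}}f(x)\,(\Pi_ng)(x)+S_{n+1}\big(\Pi_nf\cdot(\Pi_{n+1}g-\Pi_ng)\big). \]
The Lagrange basis functions for $\Pi_n$ have the form $G(x/2^n)$, with $G\in V$ taken from a finite list that depends only on $L_n$. Hence the total variation and the number of atoms are at most $A2^nn^A$, where $A$ depends only on $L_{n+1}$. This is $2^{n+o(n)}$ if $L_n$ grows slowly enough.

Fix $h\in V$. Then $\Pi_nh=h$ for all large $n$. Taking $g=h$, and $f$ the indicator function of a large point, gives (\ref{K1}). Now take $f=h$, and let $g$ be the indicator function of a large point. Then for every $n$,
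\[ \kappa_n(h\otimes g)=S_{n+1}(h\,\Pi_{n+1}g)-S_n(h\,\Pi_ng), \]
both sides being zero for small $n$. Since $\Pi_ng=0$ for all small and all large $n$, the sum over $n$ telescopes to zero. This is (\ref{K2}).
\end{proof}

\subsection{Proof of Theorem \ref{nogo}}

{\bf Step 1: the blocks.} Begin with $\ell^2(\Z)$, on which $\D e_i=ie_i$, $u_0=1$ and $u_1e_i=e_{i+1}$. On this summand the spectral flows are $0$ and $1$.

Let $(x,y)$ be an atom of $\kappa_n$. The corresponding block has orthonormal basis $e_i$, for $i\in\Z/4n\Z$, together with one more vector $e_*$. Put $\vartheta(i)=i$ for $|i|\le n$ and $\vartheta(i)=2n-i$ for $n\le i\le3n$. Define
\[ \D e_i=(x+\vartheta(i))e_i,\qquad\D e_*=ye_*,\qquad Ue_i=e_{i+1},\qquad Ue_*=e_*. \]
The eigenvalues of $\D$ lie in $[2^{n-1},2^{n+2}]$. Let $R_t$ be the rotation through the angle $t$ in the plane of $e_0$ and $e_*$, and put $U_t=R_t^*UR_t$.

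For each $k\geq1$, invert a Vandermonde matrix to choose integers $r_1,\dots,r_k$ with
\[ Q=\sum_{a=1}^kr_aa^2>0,\qquad\sum_{a=1}^kr_aa^{2j}=0\quad(2\le j\le k). \]
This is Richardson extrapolation. At stage $n$ we use $k=k_n$, where $k_n\to\infty$ so slowly that $k^2\sum|r_a|\le2^{o(n)}$. For an atom of $\kappa_n$ with weight $c\ne0$, put
\[ W=\big\lceil|c|k^22^{2n(1+s)}\big\rceil,\qquad t=\big(|c|/(QW)\big)^{1/2}. \]
Then $kt\le2^{-n(1+s)}$. For each $a\le k$, add $W|r_a|$ copies of the block. On these copies set $(u_0,u_1)=(U,U_{at})$ if $cr_a>0$, and $(u_0,u_1)=(U_{at},U)$ otherwise.

Add also a second collection of blocks, defined in the same way but with $\D e_i=(-x+\vartheta(i))e_i$ and $\D e_*=-ye_*$. Finally, add a summand on which $u_0=u_1=1$ and $\D$ has the simple eigenvalues $j^{1/p}$, $j\ge1$. Let $\A$ be the $*$-algebra generated by $u_0$ and $u_1$.

{\bf Step 2: dimension, smoothness and spectral flow.} The blocks of stage $n$ have total dimension at most $2^{n(3+2s)+o(n)}$. Since $p\ge2s+3$, the spectral dimension is $p$. On each added summand $\D$ has constant sign, so $P$ commutes with $u_0$ and $u_1$ there. Hence $sf(u_j)=j$.

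Let $a$ be a monomial in $u_0^{\pm1}$ and $u_1^{\pm1}$. On a block of stage $n$ we have $a=U^j+a'$, with $j$ independent of the block and $\|a'\|\le C2^{-n(1+s)}$. The commutator $[\D,U^j]$ has norm at most $|j|$, and it only joins eigenvalues at distance at most $|j|$. Also $\|[\D,a']\|\le C2^{-ns}$, and $\chi_l(\delta)$ vanishes on the block for $l\geq n+3$. So $da\in C^s$.

On the block $\|\delta\|\le C2^n$, so the same bounds give $QC^s$ when $s$ is an integer. The eigenvalues within a block have ratio at most $8$. So the triple is tame, and $du_j^\sharp=du_j$.

{\bf Step 3: reduction to second order.} Fix a word $w$. On a positive block of stage $n$, put
\[ Z(t)=\Tr\big((w(U_t)-w(U))\Delta^{-z}\big). \]
This is a trigonometric polynomial in $t$ of bounded degree. Its coefficients are $O(2^{n(C-2\re z)})$, locally uniformly in $z$, with $C$ depending only on $w$. It vanishes at $t=0$. It is even, as one sees by changing the sign of $e_*$. Let $Z_2$ be its Taylor coefficient of $t^2$.

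Let $F(z)$ be the difference of zeta functions in the theorem. The contribution of one atom to $F$ is
\[ \operatorname{sign}(c)\,W\sum_ar_aZ(at)=cZ_2+O\big(|c|\,2^{n(C-2N-2\re z)+o(n)}\big), \]
for any fixed $N$ and all $n$ with $k_n\ge N$. Here we used Taylor's formula to order $2N$, the relations on the $r_a$, and $QWt^2=|c|$. Since $N$ is arbitrary, the error terms sum to an entire function. So, up to an entire function, the positive blocks contribute the sum of $cZ_2$ over all atoms.

{\bf Step 4: cancellation.} Let $|w|=\sum|j_i|$. We may ignore the finitely many stages $n\le|w|$. Expand each diagonal entry of $w(U_t)-w(U)$ as a sum over closed paths of basis vectors. Only paths that meet $e_0$ or $e_*$ contribute. Such paths stay among $e_*$ and the $e_i$ with $|i|\le|w|$, where $\vartheta(i)=i$. Consequently
\[ Z_2=\sum_{|i|\le|w|}Z_{2,i}(x,y)\big(1+(x+i)^2\big)^{-z}+Z_{2,*}(x,y)(1+y^2)^{-z}. \]
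The functions $Z_{2,i}$ and $Z_{2,*}$ are the coefficients of $t^2$ in the diagonal entries. They do not depend on $n$, and each is a finite sum of products $f(x)g(y)$ with $f$ and $g$ admissible.

The sum of $\kappa(x,y)Z_2$ converges absolutely for large $\re z$. In each term of $Z_{2,*}$, replace $f$ by an element of $V$ up to an error $O(x^{-N})$, and sum over $x$ using (\ref{K2}). What remains is holomorphic in a half-plane $\re z>(C-N)/2$. As $N$ is arbitrary, the terms $Z_{2,*}$ contribute an entire function.

In each term of $Z_{2,i}$, approximate $g$ in the same way and sum over $y$ using (\ref{K1}). Up to an entire function, this leaves
\[ \sum_{x\in\Z,\ x\ge1}\ \sum_{|i|\le|w|}Z_{2,i}(x,x)\big(1+(x+i)^2\big)^{-z}. \]

When $y=x$, the rotation $R_t$ commutes with $\D$, so $w(U_t)=R_t^*w(U)R_t$. The diagonal entries at $e_i$, $i\ne0$, are then unchanged. The entry at $e_0$ changes by
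\[ \sin^2t\,\big(\la e_*,w(U)e_*\ra-\la e_0,w(U)e_0\ra\big). \]
For integer $x$ the bracket equals $m_0(x)-m_1(x)$, where $m_j(x)=\la e_x,w(u_j)e_x\ra$ is computed in $\ell^2(\Z)$. So the positive blocks contribute
\[ \sum_{x\ge1}\big(m_0(x)-m_1(x)\big)(1+x^2)^{-z} \]
to $F$, up to an entire function. This cancels the contribution of the positive half of $\ell^2(\Z)$. The negative blocks cancel the negative half by the same argument, and the last summand contributes nothing. Hence $F$ is entire.\qed

\subsection{Proof of Proposition \ref{mero}}

Fix $\theta\in(1,2)$. Put $\Lambda_n=2^{n/p}$ and $t_n=\Lambda_n^{-1-s}$. Take the direct sum over $n\ge1$ of $2^n=\Lambda_n^p$ copies of the following block, with $(\Lambda,t)=(\Lambda_n,t_n)$.

For $p=2s+2$, the block is $\C^2$, with $\D=\operatorname{diag}(\Lambda,\theta\Lambda)$, and $u$ is the rotation through $t$. For $p=2s+3$, the block is $\C^3$, with
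\[ \D=\operatorname{diag}(\Lambda,\Lambda+1,\theta\Lambda),\qquad u=\begin{pmatrix}0&\cos t&-\sin t\\1&0&0\\0&\sin t&\cos t\end{pmatrix}. \]
Let $\A=\C[u,u^*]$. As in Step 2, the triple is tame and of class $C^s$, and it has spectral dimension $p$. The operation $\sharp$ acts trivially on each block. Since $\D>0$, we have $sf(u)=0$.

A block contributes $\Lambda^{-2z}G(\Lambda^{-1},t,z)$ to any trace in (\ref{Phi}), where $G$ is holomorphic near $\{(0,0)\}\times\C$. Expand $G$ to any finite order in its first two variables. The sum over $n$ then becomes a finite sum of geometric series, plus a remainder that is holomorphic in as large a half-plane as we wish. So each trace is meromorphic on $\C$ with simple poles. Its residue at $0$ is $p/(2\log2)$ times the sum of the coefficients in $G(\cdot,\cdot,0)$ of the monomials $\Lambda^{-i}t^j$ with $i+j(1+s)=p$.

Apply this to the pairing with $Ch(u)$. Changing the sign of the last basis vector shows that only even $j$ occur, and $j\ge4$ is impossible because $4+4s>p$. The terms with $j=0$ give the residue for the triple in which every $t_n$ is $0$. That triple is $QC^\infty$, so this residue vanishes by Theorem \ref{main}.

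It remains to consider the coefficient of $t^2$ when $p=2s+2$, and of $t^2\Lambda^{-1}$ when $p=2s+3$. Each is a Laurent polynomial in $\theta$. It suffices to show that it is not identically zero, since we can then choose $\theta\in(1,2)$ outside its zeros. To these orders we may replace $\Delta$ by $\D^2$. Put $K=[p]-1$ and
\[ \ell(x,y)=\sum_{k=0}^Kc_k(x^2-y^2)^ky^{-1-2k},\qquad c_k=(-1)^k\alpha(k)q_k(0)\ne0. \]

For $p=2s+2$ we have $du=O(t)$, so only $m=1$ contributes. The coefficient is $(\theta-1)\big(\ell(\theta,1)-\ell(1,\theta)\big)$, whose leading term is $c_K\theta^{2K+1}$.

For $p=2s+3$, put $f(x,y)=\frac12(x-y)\big(\ell(x,y)+\ell(y,x)\big)$, and let $x_1,x_2,x_3$ be the eigenvalues of $\D$. Since $f$ is antisymmetric, the term $m=1$ is
\[ \sum_{i,j}|u_{ij}|^2f(x_i,x_j)=\sin^2t\,\big(f(x_2,x_1)+f(x_3,x_2)-f(x_3,x_1)\big). \]
Its coefficient of $t^2\Lambda^{-1}$ is $1+\partial_yf(\theta,1)$, with leading term $-(K+\frac12)c_K\theta^{2K+1}$.

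Now let $m\ge3$, and expand the trace as a sum over closed paths. At order $t^2$, at most two factors lead to or from the third basis vector. Every other factor $du$ or $du^*$ has modulus at most $1$, and so gains a power of $\Lambda^{-1}$. Hence only $m=3$ contributes to $t^2\Lambda^{-1}$. Its contribution has degree at most $2|k|+2\le2K-2$ in $\theta$, so it cannot cancel the leading term above.\qed

\end{document}
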